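\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\nef}[1]{\operatorname{Nef}(#1)}
\newcommand{\mov}[1]{\operatorname{Mov}(#1)}
\newcommand{\Nef}[1]{\operatorname{Nef}(#1)^e}
\newcommand{\Mov}[1]{\operatorname{Mov}(#1)^e}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

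\title[The cone conjecture in index $n-2$]{An elementary proof of the cone conjecture for blowups of Fano manifolds of index $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Prendergast-Smith verified the Morrison--Kawamata conjecture for the nef cone of the blowup of a Fano manifold of index $n-2$ along a curve section, and for the movable cone in six cases. We give an elementary proof of their theorems. Every flop that is needed exchanges either the two kernels of a square matrix or the two sheets of a double cover. The Torelli theorem, the Noether--Lefschetz theorem and the existence of flips are not used, and the conjecture is obtained for every smooth curve section in these cases.
\end{abstract}

\maketitle

\section{Introduction}

The nef and movable cones of a projective variety record its contractions and its small modifications. For a Fano manifold both are rational polyhedral. For a klt Calabi--Yau pair they need not be, and the Morrison--Kawamata conjecture asks instead for rational polyhedral fundamental domains (see \S\ref{sect-conj}).

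Coskun and Prendergast-Smith \cite{CPS} studied the following examples. Let $Z$ be a Fano manifold of dimension $n\geq 4$ and index $n-2$ over an algebraically closed field of characteristic zero, with $-K_Z=(n-2)H$. Choose a subspace $V\subset H^0(Z,H)$ of dimension $n-1$ whose base scheme $C$ is a reduced curve; a general $V$ has this property. The blowup $X$ of $Z$ along $C$ is fibered over $\PP^{n-2}$. When $C$ is smooth, half of a smooth member of $|-2K_X|$ is a boundary $\Delta$ making $(X,\Delta)$ a klt Calabi--Yau pair. We give new proofs of the two theorems of \cite{CPS}, in the following form.

\begin{theorem*}[\ref{thm-nef}]
The cone $\nef X$ is spanned by finitely many semiample classes. Consequently the cone conjecture holds for $\Nef X$.
\end{theorem*}

\begin{theorem*}[\S\ref{sect-finite}, \ref{sect-infinite}]
Suppose that $Z$ belongs to this list:
\begin{enumerate}
\item $\PP^1\times\PP^3$;
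\item the cone over a smooth quadric threefold, blown up at its vertex;
\item $\PP^1\times Y$, with $Y$ a del Pezzo threefold of Picard rank one;
\item $(\PP^1)^4$;
\item a double cover of $\PP^2\times\PP^2$ with branch divisor of type $(2,2)$;
\item $\PP^3\times\PP^3$, or its smooth complete intersection with one or two divisors of type $(1,1)$.
\end{enumerate}
If $C$ is smooth, then the cone conjecture holds for $\Mov X$. In cases 1--3 the movable cone is rational polyhedral. In cases 4--6 it has infinitely many facets when $V$ is general.

A general $V$ gives a smooth $C$, except in case 3 with $Y$ of degree one. In that case $\mov X=\Mov X=\nef X$ is a rational simplicial cone.
\end{theorem*}

In the exceptional case $X$ is not $\QQ$-factorial, a point not noted in \cite{CPS}. The equality of cones of Cartier classes is the result stated there for that variety. In cases 5 and 6, the linear system is assumed in \cite{CPS} to be very general.

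The proof in \cite{CPS} works on the generic fiber, which is a $K3$ surface, and then lifts a fundamental domain to $X$. It uses the Torelli and Noether--Lefschetz theorems, the existence of flips, a theorem excluding flipping contractions, a lifting theorem from \cite{CPS1} and, for $(\PP^1)^4$, a computer calculation. Xu \cite{Xu} has since proved the conjecture for all $\QQ$-factorial klt Calabi--Yau pairs with $\kappa(-K_X)\geq\dim X-2$. His far more general theorem applies to every smooth $X$ above. It rests on good minimal models, the geography of log models, and the cone conjecture for surfaces over non-closed fields.

Our proof stays on the total space and uses none of these results. We write down at most five varieties, each with a basis of its Picard group made of semiample classes. If a movable class has a negative coordinate in such a basis, then the corresponding contraction is small, and its flop is again on the list. In the infinite cases the flop lowers the sum of the coordinates, and the process stops. Apart from textbook material, the argument for the movable cone quotes only a theorem of Looijenga on convex cones, which \cite{CPS} and \cite{Xu} also use. For the nef cone, one dimension inequality replaces the case-by-case computation of \cite{CPS}.

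The constructions have a long history. Passing between the left and right kernels of a matrix goes back to Cayley; see \cite{FGGL}, and see \cite{BHK} for the tensors of formats $4^3$ and $2^5$ that describe the fibers in cases 6 and 4. The involutions in case 5 restrict to those of Wehler \cite{Wehler}. Determinantal flops are used to compute movable cones by Ottem \cite{Ottem}, Wang \cite{Wang} and Hoff--Stenger--Y\'a\~nez \cite{HSY}. The last two papers are the closest to this one: our models in \S\ref{subs-tensor} are a version of theirs over $\PP^{n-2}$, with one vector space replaced by a vector bundle. The descent is the usual reduction for a Coxeter group, applied to movable cones by Cantat and Oguiso \cite{CO}. The first flops of $X$ in cases 4 and 6 already appear in \cite{CPS}.

\subsection*{Organization of the paper}
Section \ref{sect-conj} states the conjecture, \S\ref{sect-fano} describes $X$, and \S\ref{sect-nef} computes its nef cone. Section \ref{sect-general} contains the tools for the movable cone. They are applied to cases 1--3 in \S\ref{sect-finite} and to cases 4--6 in \S\ref{sect-infinite}.

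\section{The Morrison--Kawamata conjecture}\label{sect-conj}

Let $X$ be a normal projective variety and $N^1(X)$ its real vector space of numerical classes of Cartier divisors. A line bundle is \emph{movable} if its base locus contains no divisor. We write $\nef X$ and $\mov X$ for the closed convex cones spanned by nef and by movable line bundles, and $\Nef X$ and $\Mov X$ for their intersections with the convex cone spanned by effective divisors. In our examples these intersections turn out to be spanned by effective line bundles, so they agree with the cones defined in \cite{CPS}.

A \emph{small $\QQ$-factorial modification} (SQM) of a $\QQ$-factorial $X$ is a birational map to a normal $\QQ$-factorial projective variety $X'$ that is an isomorphism in codimension one. It identifies $\Nef{X'}$ with a subcone of $\Mov X$. A \emph{pseudo-automorphism} is an SQM from $X$ to itself. Let $\Aut^*(X,\Delta)$ and $\PsAut^*(X,\Delta)$ be the groups of linear maps of $N^1(X)$ induced by the automorphisms and the pseudo-automorphisms preserving $\Delta$. A \emph{fundamental domain} for a group acting on a cone is a subcone whose translates cover the cone and have pairwise disjoint interiors.

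\begin{conjecture}[\cite{Morrison,Kawamata,Totaro}]\label{conj}
Let $(X,\Delta)$ be a projective $\QQ$-factorial klt pair with $\Delta\geq0$ and $K_X+\Delta\equiv0$.
\begin{enumerate}
\item $\Aut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef X$, and finitely many orbits on the faces given by contractions.
\item $\PsAut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Mov X$, and finitely many orbits on the cones $\Nef{X'}$ of SQMs.
\end{enumerate}
\end{conjecture}

The conjecture is a theorem in dimension two \cite{Totaro}. For fibrations see \cite{Kawamata,LZ,MS}. Besides \cite{Xu}, there is a recent proof for rationally connected pairs, conditional on the existence of good minimal models \cite{Xu2}.

\section{Fano manifolds of index $n-2$}\label{sect-fano}

Throughout, $k=n-2$, $\rho$ is the Picard rank of $Z$, and $\PP(E)$ is the space of lines in $E$. We often omit pullbacks from the notation.

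\subsection*{The blowup}
Put $B=\PP(V^*)\cong\PP^k$. A point $t\in B$ is a hyperplane $V_t\subset V$, and we let $S_t\subset Z$ be its zero scheme. The spaces $V_t$ form a bundle $\cV$ of rank $k$ on $B$, with determinant $\OO_B(-1)$. Since $C$ is a complete intersection, its blowup is
\[
X=\{(z,t)\in Z\times B:\ V_t\text{ vanishes at }z\},
\]
with projections $\pi:X\to Z$ and $f:X\to B$. The exceptional divisor is $F=C\times B$. Let $G=f^*\OO_B(1)=H-F$, so that $-K_X=kG$. The curve $C$ and the fibers $S_t$ of $f$ are intersections of ample divisors, hence connected. In particular $\Delta$ is pulled back from $B$, and every pseudo-automorphism over $B$ preserves it.

\begin{lemma}\label{lem-pic}
The variety $X$ is normal, and $\Pic X=\Pic Z\oplus\ZZ G$.
\end{lemma}

\begin{proof}
It is a local complete intersection, smooth away from the set $\Sing(C)\times B$ of codimension two, so it is normal. The degree of a line bundle on $\{z\}\times B$ does not depend on $z\in C$, and a unique twist by a multiple of $G$ makes it zero. By the description of the Picard group of a smooth blowup, the twisted bundle agrees with a pullback from $Z$ away from $\Sing(C)\times B$. By normality it does so everywhere.
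\end{proof}

\subsection*{General linear systems}
One reads from the classification \cite{Mukai,IP} that $|H|$ is basepoint-free unless $Z=\PP^1\times Y$ with $Y$ del Pezzo of degree one. Outside that case, a general $V$ has smooth base curve by Bertini's theorem.

In the remaining case, the ample generator of $\Pic Y$ has three sections $y_0,y_1,y_2$, which cut out one reduced point $p$. The space $V$ is spanned by the entries of $M\cdot(y_0,y_1,y_2)^T$, where $M$ is a $3\times3$ matrix of linear forms on $\PP^1$. For general $V$, the scheme $C$ is a smooth curve away from $\PP^1\times\{p\}$, and it equals $\PP^1\times\{p\}$ near the points of this line where $\det M\neq0$. Being a generically reduced complete intersection, $C$ is reduced. It has degree $H^4=4$ and contains a line, so it is reducible. By Lemma \ref{lem-pic} the components of $F$ are not $\QQ$-Cartier.

\section{The nef cone}\label{sect-nef}

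We use two standard facts about the Fano manifold $Z$. First, its cone of curves has finitely many extremal rays, each contractible and spanned by a rational curve, and its nef line bundles are semiample \cite[Theorems 3.3 and 3.7]{KM}. Second, let $\ell$ be a rational curve of least degree in an extremal ray. An irreducible component of the space of rational curves containing $\ell$ is then proper. If $\Lambda$ is the closed set swept out by its members, and $\Lambda_z$ the one swept out by the members through a general $z\in\Lambda$, then the Ionescu--Wi\'sniewski inequality \cite[IV.2.6]{Kollar} says
\begin{equation}\label{eq-IW}
\dim\Lambda+\dim\Lambda_z\geq n-K_Z\cdot\ell-1 .
\end{equation}

\begin{theorem}\label{thm-nef}
We have $\nef X=\pi^*\nef Z+\RR_{\geq0}\,G$. This cone is rational polyhedral and equals $\Nef X$, and the conclusions of Conjecture \ref{conj}(1) hold.
\end{theorem}

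\begin{proof}
We claim that each extremal ray $R$ of $Z$ contains the class of a curve lying in some $S_t$. Choose $\ell$, $\Lambda$ and $\Lambda_z$ as above.

Suppose $H\cdot\ell=1$. Then \eqref{eq-IW} gives $2\dim\Lambda\geq2n-3$, so $\dim\Lambda\geq k+1$. Thus $\Lambda$ meets $C$, which is cut out by $k+1$ ample divisors, and we may assume that $\ell$ meets $C$. On the normalization of $\ell$, the elements of $V$ become sections of $\OO_{\PP^1}(1)$ with a common zero. Hence a hyperplane $V_t$ vanishes on $\ell$.

Suppose $H\cdot\ell\geq2$. Then \eqref{eq-IW} gives $\dim\Lambda_z\geq2k-1>k$, so $\Lambda_z\cap S_t$ contains a curve. Its class lies in $R$, because the contraction of $R$ maps $\Lambda_z$ to a point. This proves the claim.

Now let $\pi^*L+\alpha G$ be nef. Its degree on a line in $\{z\}\times B\subset F$ is $\alpha$, so $\alpha\geq0$. It restricts to $L$ on each fiber $S_t$, so $L$ is nef by the claim. The reverse inclusion is clear. Thus $\nef X$ is spanned by finitely many semiample classes. It has finitely many faces, and Theorem \ref{thm-looijenga} below, with $\Pi=\nef X$, gives a fundamental domain.
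\end{proof}

\section{Generalities on cones and flops}\label{sect-general}

From now on $C$, and hence $X$, is smooth, except in Proposition \ref{prop-degree1}.

\subsection{Looijenga's theorem}

\begin{theorem}[{\cite[Proposition-Definition 4.1, Application 4.14]{Looijenga}}]\label{thm-looijenga}
Let $K\subset\RR^m$ be a closed convex cone with nonempty interior that contains no line, and let $\Gamma\subset\operatorname{GL}_m(\ZZ)$ preserve $K$. Let $\Pi\subset K$ be a rational polyhedral cone such that $\Gamma\cdot\Pi$ contains the interior of $K$. Then $\Gamma\cdot\Pi$ is the convex hull of the rational points of $K$, and $\Gamma$ has a rational polyhedral fundamental domain on it.
\end{theorem}

\subsection{Models and chambers}

\begin{definition}
A \emph{model} is a projective $B$-scheme $X'$ with semiample line bundles $D_0,\dots,D_\rho$, where $D_0$ is the pullback of $\OO_B(1)$, again written $G$. An index $i$ is \emph{small} if the curves on which all $D_j$ with $j\neq i$ have degree zero lie in a closed subset of codimension at least two.

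Suppose $X'$ is a normal variety. A \emph{marking} is a birational map $X\dashrightarrow X'$ over $B$, an isomorphism in codimension one, under which the $D_j$ form a basis of $\Pic X$. The \emph{chamber} of the marked model is the cone $\langle D_0,\dots,D_\rho\rangle\subset\Mov X$.
\end{definition}

On a marked model the $D_j$ generate the class group, so $X'$ is factorial and has the same effective and movable classes as $X$. The interior of the chamber is an open set of nef classes on $X'$, and therefore consists of ample classes.

A semiample basis $L_1,\dots,L_\rho$ of $\Pic Z$ makes $X$ itself a marked model, with line bundles $G,L_1,\dots,L_\rho$. Its index $0$ is not small, since $F$ is covered by lines in the fibers of $\pi$.

\begin{lemma}\label{lem-sign}
On a marked model, if $\sum\alpha_jD_j\in\mov X$ and $\alpha_i<0$, then $i$ is small.
\end{lemma}

\begin{proof}
Some movable line bundle $D$ has negative $i$th coordinate, since such bundles span $\mov X$ as a closed cone. A curve of degree zero on all $D_j$ with $j\neq i$ has positive degree on $D_i$, as $\sum D_j$ is ample. It therefore has negative degree on $D$ and lies in the base locus of $D$.
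\end{proof}

\begin{proposition}\label{prop-cover}
Fix finitely many models. If the chambers of all their markings cover $\Mov X$, then Conjecture \ref{conj}(2) holds for $(X,\Delta)$.
\end{proposition}

\begin{proof}
Two markings of one model differ by a pseudo-automorphism of $X$ over $B$. So the marked models, and with them the chambers, fall into finitely many orbits under such maps. Let $\Pi\subset\Mov X$ be the cone spanned by one chamber from each orbit, and let $\Gamma=\PsAut^*(X,\Delta)$. Then $\Gamma\cdot\Pi=\Mov X$. This contains the interior of $\mov X$, whose classes are big, so Theorem \ref{thm-looijenga} gives a fundamental domain.

The ample cone of any SQM $X''$ is an open subset of $\Mov X$. There are only countably many chambers, so it meets the interior of the chamber of some marked model $X'$. One line bundle is then ample on both $X'$ and $X''$. Taking $\operatorname{Proj}$ of its section ring shows that $X''\dashrightarrow X'$ is an isomorphism. Hence the cones $\Nef{X''}$ also fall into finitely many orbits.
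\end{proof}

\subsection{Flops}
Let $W$ be a smooth projective variety of dimension $n+1$. Let $\beta:E\otimes E'\to M$ be a bilinear form on two bundles of rank $r\geq2$ over $W$, with values in a line bundle. Its left and right kernels define subschemes
\[
P=\{x:\beta(x,\cdot)=0\}\subset\PP(E),\qquad P'=\{x':\beta(\cdot,x')=0\}\subset\PP(E').
\]
Write $\xi$ and $\xi'$ for the classes of $\OO(1)$ on $\PP(E)$ and $\PP(E')$. The following construction is classical; compare \cite[\S7]{Wang} and \cite[\S2.2]{HSY}.

\begin{lemma}\label{lem-flop}
Suppose that $P$ is a normal variety of dimension $n$, and that the union of the positive-dimensional fibers of $P\to W$ has codimension at least two in $P$. Then $P'$ is a normal variety, isomorphic to $P$ in codimension one over $W$, and
\[
\xi+\xi'=(r-1)M-\det E-\det E'
\]
in their common class group.
\end{lemma}

\begin{proof}
On the open set where $\beta$ has corank at most one, it is locally $\operatorname{diag}(1,\dots,1,g)$ in suitable frames. Over this set, both $P$ and $P'$ map isomorphically onto the scheme $\Theta=\{\det\beta=0\}$. Over a point of corank $m\geq2$, both fibers are $\PP^{m-1}$. The complements of $\Theta$ in $P$ and $P'$ therefore have the same dimension, which is at most $n-2$.

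Locally $P'$ is given by $r$ equations in a smooth variety of dimension $n+r$, so each of its components has dimension at least $n$. It is thus an irreducible local complete intersection that is regular in codimension one, and so it is normal. The formula follows by taking determinants in the exact sequence of bundles on $\Theta$
\[
0\to\OO(-\xi)\to E\xrightarrow{\ \beta\ }(E')^*\otimes M\to\OO(\xi')\otimes M\to0. \qedhere
\]
\end{proof}

\section{Finite cases}\label{sect-finite}

In cases 1--3 we have $k=2$, and $Z$ is a $\PP^1$-bundle over a threefold $Y$ with $\Pic Y=\ZZ A$, where $A$ is ample. Precisely, $Z=\PP(E)$ with $E=\OO_Y\oplus\OO_Y(-bA)$, and $H=L+aA$, where $L=\OO_{\PP(E)}(1)$ is basepoint-free. The data are
\[
(Y,a,b)=(\PP^3,2,0),\qquad(\text{quadric},1,1),\qquad(\text{del Pezzo},1,0).
\]
Consider $X$ as a model with line bundles $(D_0,D_1,D_2)=(G,A,L)$. We know that the index $0$ is not small. Neither is the index $1$. Indeed, $L$ is trivial on the section $\PP(\OO_Y)\subset Z$, and the proper transform of this threefold is covered by curves contracted by the map $f$ to the surface $B$.

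\begin{theorem}\label{thm-finite}
In cases 1--3, $\mov X$ is a union of at most two chambers. It is rational polyhedral and equals $\Mov X$, and Conjecture \ref{conj}(2) holds.
\end{theorem}

\begin{proof}
If the index $2$ is not small, then $\mov X=\langle G,A,L\rangle$ by Lemma \ref{lem-sign}. Suppose it is small. Since $V\subset H^0(Y,E^*(aA))$, evaluation gives a form
\[
\beta:E\otimes\cV\to\OO(aA)\qquad\text{on }W=Y\times B,
\]
and its left kernel is $P=X$. Lemma \ref{lem-flop} shows that the right kernel
\[
X'=\{(y,t,s)\in Y\times B\times\PP(V):\ s\in V_t,\ \ s\text{ vanishes on }E_y\}
\]
is a marked model with line bundles $(G,A,L')$. Here $L'$ is the hyperplane class of $\PP(V)$, and
\[
L+L'=(a+b)A+G.
\]
On $X'$ the index $0$ is not small, because for fixed $(y,s)$ the point $t$ moves on a line. The index $1$ is not small, because $(t,s)$ maps the fourfold $X'$ to the threefold $\PP(\cV)$.

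Let $D\in\mov X$. By Lemma \ref{lem-sign}, its coefficients of $G$ and $A$ are nonnegative in both bases. Its coefficient of $L$ in the first basis is minus its coefficient of $L'$ in the second. So $D$ lies in one of the two chambers, and $\mov X=\langle G,A,L,L'\rangle$. In either case Proposition \ref{prop-cover} applies.
\end{proof}

\begin{proposition}\label{prop-degree1}
Let $Z=\PP^1\times Y$ with $Y$ of degree one, and let $C$ be a reduced curve. Then $\mov X=\Mov X=\nef X=\langle G,A,L\rangle$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-pic}, the semiample classes $G,A,L$ form a basis of $\Pic X$, and this is all that the proof of Lemma \ref{lem-sign} needs on $X$. The indices $0$ and $1$ are not small, as before. The index $2$ is not small, since the divisor $\PP^1\times\{p\}\times B\subset X$ is covered by the curves $\PP^1\times\{p\}\times\{t\}$.
\end{proof}

In this case too, Theorem \ref{thm-looijenga} gives a rational polyhedral fundamental domain for any group of pseudo-automorphisms acting on $N^1(X)$.

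\section{Infinite cases}\label{sect-infinite}

In cases 4--6, the pullbacks $L_1,\dots,L_\rho$ of the hyperplane classes of the factors form a basis of $\Pic Z$ by the Lefschetz theorem, and $H=L_1+\dots+L_\rho$. We regard $X$ as the model with line bundles $G,L_1,\dots,L_\rho$.

\subsection{Descent}

\begin{proposition}\label{prop-descent}
Fix a finite list of models that includes $X$, and an integer $c$ with $c(\rho-1)>2$. Suppose that every marked model from the list has these properties.
\begin{enumerate}
\item[(a)] The index $0$ is not small.
\item[(b)] The number $D_i\cdot(D_1+\dots+D_\rho)\cdot G^k$ is positive and is the same for all $i\geq1$.
\item[(c)] If $i\geq1$ is small, then replacing $D_i$ by
\[
D_i'=c\sum_{j\neq0,i}D_j-D_i+mG,
\]
for some $m\in\ZZ$, gives up to order the basis of another marked model from the list.
\end{enumerate}
Then the chambers cover $\Mov X$, and so Conjecture \ref{conj}(2) holds.
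\end{proposition}

\begin{proof}
Define the \emph{height} of $D=\sum\alpha_jD_j$ on a marked model to be $h=\alpha_1+\dots+\alpha_\rho$. The replacement in (c) changes $\alpha_i$ to $-\alpha_i$, and $\alpha_j$ to $\alpha_j+c\alpha_i$ for $j\neq0,i$. The new height is therefore
\begin{equation}\label{eq-height}
h'=h+\bigl(c(\rho-1)-2\bigr)\alpha_i .
\end{equation}
Since $G^{k+1}=0$, property (b) shows that $D\cdot(D_1+\dots+D_\rho)\cdot G^k$ is a positive constant times $h$. So an effective integral divisor has height in $\ZZ_{\geq0}$ on every marked model.

Let $D\in\Mov X$, and write it as a combination of prime divisors with positive real coefficients $e_1,\dots,e_l$. All its heights lie in $e_1\ZZ_{\geq0}+\dots+e_l\ZZ_{\geq0}$, a set with finitely many elements below any bound. Choose a marked model on which the height of $D$ is least. If some $\alpha_i$ were negative, then $i$ would be small by Lemma \ref{lem-sign}, and nonzero by (a). By (c) and \eqref{eq-height} the height could be lowered. Hence $D$ lies in the chamber of this model, and Proposition \ref{prop-cover} applies.
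\end{proof}

\subsection{The double cover of $\PP^2\times\PP^2$}\label{subs-double}

\begin{theorem}
Conjecture \ref{conj}(2) holds in case 5.
\end{theorem}

\begin{proof}
Take the list consisting of $X$ alone, and $c=4$. We know (a). On $Z$ we have $L_1^3=L_2^3=0$ and $L_1^2L_2^2=2$, so $L_i\cdot H\cdot G^2=L_i\cdot H^3=6$, which is (b).

For (c), suppose by symmetry that the index $2$ is small. The map $g:X\to\PP^2\times B$ given by $L_1$ and $G$ has degree $L_1^2\cdot G^2=L_1^2\cdot H^2=2$. Its Stein factorization is an isomorphism in codimension one followed by a finite double cover. The covering involution thus induces a pseudo-automorphism $\iota$ of $X$ over $\PP^2\times B$. It fixes $L_1$ and $G$, and
\[
L_2+\iota^*L_2=g^*g_*L_2=4L_1+mG
\]
for some $m$. The coefficient of $L_1$ is computed by the projection formula as $L_2\cdot L_1\cdot G^2=L_1\cdot L_2\cdot H^2=4$. Composing the given marking with $\iota$ proves (c).
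\end{proof}

\subsection{$(\PP^1)^4$, $\PP^3\times\PP^3$ and its sections}\label{subs-tensor}

In cases 4 and 6, $Z$ lies in $(\PP^{r-1})^\rho$ with $(r,\rho)=(2,4)$ or $(4,2)$. It is cut out by a space $N$ of multilinear forms, of dimension $\nu$; here $\nu=0$ in case 4 and $\nu\leq2$ in case 6. Note that
\[
k=r-\nu,\qquad(r-1)(\rho-1)=3 .
\]
By the Koszul complex, sections of $H$ lift to multilinear forms. Choose a lift of $V$, and define bundles of rank $r$ on $B$ by
\[
E_0=(N\otimes\OO_B)\oplus\cV,\qquad E_1=\dots=E_\rho=\OO_B^{\oplus r}.
\]
Evaluating forms on vectors gives a tensor
\[
T:E_0\otimes E_1\otimes\dots\otimes E_\rho\to\OO_B .
\]
Let $\xi_j$ be the class of $\OO(1)$ on $\PP(E_j)$. It is basepoint-free, since $E_j$ is a subbundle of a trivial bundle. For $0\leq i\leq\rho$, let
\[
X_i=\{T(x_0,\dots,x_{i-1},\,\cdot\,,x_{i+1},\dots,x_\rho)=0\}\subset\prod_{j\neq i}\PP(E_j),
\]
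where the product is taken over $B$. This is a model, with line bundles $G$ and $\xi_j$ for $j\neq i$. By construction $X_0=X$.

\begin{theorem}
Conjecture \ref{conj}(2) holds in cases 4 and 6.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop-descent} to $X_0,\dots,X_\rho$ with $c=r-1$. Suppose that $X_i$ is marked.

(a) We may assume $i\neq0$. A point of $X_i$ consists of $t\in B$, a form $x_0\in\PP(N\oplus V)$, and points $x_j\in\PP^{r-1}$ for $j\neq0,i$. The only equation involving $t$ is the condition $x_0\in N\oplus V_t$. With $x_0$ and the $x_j$ fixed, $t$ therefore moves in a linear space of dimension at least $k-1\geq1$. So $X_i$ is covered by curves on which every $\xi_j$ is trivial.

(b) A general fiber of $X_i\to B$ is a surface, cut out by $r$ divisors of type $(1,\dots,1)$ in the $(r+2)$-fold $(\PP^{r-1})^\rho$. The number in question is the degree of $\xi_j\cdot(\sum_{l\neq i}\xi_l)^{r+1}$ on this product. It is positive and, by symmetry, independent of $j$.

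(c) For $j\neq i$, let $W_{ij}=\prod_{l\neq i,j}\PP(E_l)$, a smooth variety of dimension $k+3=n+1$. On $W_{ij}$ the tensor $T$ induces a bilinear form
\[
\beta:E_j\otimes E_i\to\OO\Bigl(\sum_{l\neq i,j}\xi_l\Bigr),
\]
whose left and right kernels are $X_i$ and $X_j$. The class $G+\sum_{l\neq i,j}\xi_l$ is ample on $W_{ij}$. So the index of $\xi_j$ is small exactly when $X_i\to W_{ij}$ satisfies the hypothesis of Lemma \ref{lem-flop}. In that case the lemma marks $X_j$, preserves $G$ and the $\xi_l$ with $l\neq i,j$, and gives
\[
\xi_i=(r-1)\sum_{l\neq i,j}\xi_l-\xi_j-\det E_i-\det E_j .
\]
Each determinant is $0$ or $-G$, so this is (c).
\end{proof}

\subsection{Infinitely many faces}

Only the last assertion about cases 4--6 needs $V$ to be general.

\begin{lemma}\label{lem-general}
For general $V$, every nonzero index of every marked model in \S\ref{subs-double} and \S\ref{subs-tensor} is small.
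\end{lemma}

\begin{proof}
We vary a basis $s=(s_0,\dots,s_k)$ of $V$, which identifies $B$ and the $W_{ij}$ with fixed varieties. We use the usual incidence count: if a condition at each point $w$ of a variety has codimension at least $d$ in the space of tuples $s$, then for general $s$ the points where it holds have codimension at least $d$.

\emph{Case 5.} The fiber of $Z$ over $x\in\PP^2$ is a quadric $Q_x\subset\PP^3$, smooth for general $x$. The sections of $H$ restrict onto all linear forms on this $\PP^3$. (If $Z$ is $v^2=q(x,y)$, these sections include $v$ and the $x_iy_j$.) So the fiber of $g$ over $(x,t)$ is cut out on $Q_x$ by two linear forms, which are arbitrary as $s$ varies. It is infinite only if the forms are dependent or define a line on $Q_x$. This has codimension at least $3$ if $Q_x$ is smooth, and at least $2$ in any case. It therefore happens over at most a curve in $\PP^2\times B$. A two-dimensional fiber is a condition of codimension at least $6$ and does not occur. Thus $g$ contracts no divisor, and the same holds for the other projection.

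\emph{Cases 4 and 6.} Square matrices of corank $m$ have codimension $m^2$. Over any part of $W_{ij}$ where the corank of $\beta$ is that of an arbitrary square matrix, the positive-dimensional fibers therefore fill a set of dimension at most
\[
\max_{m\geq2}\,\bigl(n+1-m^2+m-1\bigr)=n-2 .
\]
If $N=0$, then $\beta$ is an arbitrary matrix at every point, and we are done.

Let $N\neq0$, so that $N$ consists of bilinear forms. If $0\neq u\in N$ and $u(x,\cdot)=0=u(\cdot,y)$, then the divisor of $u$ is singular at $(x,y)$, so $(x,y)\notin Z$. For $\nu=1$ this shows that $u$ is nondegenerate. For $N=\langle u,u'\rangle$ it shows that $u'(x,y)\neq0$ for all such $x$ and $y$. Hence a degenerate $u$ has corank one and is a simple zero of the determinant on $\PP(N)$. In particular there are only finitely many such $u$.

At a point $(t,x_0)\in W_{12}$, the form $\beta$ is $x_0$. It is arbitrary if $x_0\notin N$, and it has corank at most one otherwise. At a point $(t,x)\in W_{02}$, its matrix has $\nu$ fixed rows, given by $N$, and $k$ arbitrary rows. If the fixed rows are independent, the corank is that of an arbitrary $k\times k$ matrix. They are dependent only when $\nu=2$, for finitely many $x$, and then $Z$ meets $\{x\}\times\PP^3$ in a plane. A general $C$ misses these planes, so their preimage in $X$ has dimension $2=n-2$. The fibers of $X_2\to W_{02}$ have the same dimensions as those of $X\to W_{02}$, and $W_{01}$ is symmetric to $W_{02}$.
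\end{proof}

\begin{theorem}
In cases 4--6, with $V$ general, $\mov X$ has infinitely many facets.
\end{theorem}

\begin{proof}
The class $L_1$ has height one on $X$. Whenever its height is positive, it has a positive coordinate $\alpha_i$ with $i\geq1$. By Lemma \ref{lem-general}, property (c) and \eqref{eq-height}, its height can then be raised. So infinitely many bases of $\Pic X$ come from markings of our finitely many models. It follows that the pseudo-automorphisms over $B$ act on $N^1(X)$ through an infinite group $\Gamma_B$.

By Lemma \ref{lem-sign}, the coefficient of $G$ in the basis $G,L_1,\dots,L_\rho$ is nonnegative on $\mov X$. The face $\Phi$ where it vanishes contains the $L_i$, and it consists of pullbacks of pseudoeffective classes on $Z$. For each $i$, the manifold $Z$ is covered by curves on which only $L_i$ has nonzero degree, because the product of the other factors has dimension at most three. Therefore $\Phi=\langle L_1,\dots,L_\rho\rangle$, and $\Phi$ is a facet. Its stabilizer in $\Gamma_B$ fixes $G$ and permutes the $L_i$, so it is finite. The orbit of $\Phi$ is thus an infinite set of facets.
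\end{proof}

\end{document}
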